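\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oF}{\overline{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Primitive quotients of the multiplicative group of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper we determine which finite primitive groups are quotients of the multiplicative group of a finite dimensional division algebra. It follows that some finite solvable groups are never such quotients, although each of them embeds in one. We also find, for every $n$, the largest Fitting length of a finite quotient that can occur in degree $n$.
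\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Let $D$ be a division algebra, always assumed finite dimensional over its center. The finite subgroups of $D^*$ were classified by Amitsur in \cite{A}. Its finite quotients came into focus later, through the Margulis--Platonov conjecture. Segev \cite{S1} and Segev and Seitz \cite{SS} showed that no nonabelian finite simple group is a quotient of $D^*$. Segev conjectured in \cite{S2} that all finite quotients are solvable, and this was proved by Rapinchuk, Segev and Seitz in \cite{RSS}. Their theorem leaves the problem of which solvable groups occur. The results in this direction that we know of, \cite{RS} and \cite{ERS}, attach valuations to those quotients whose commuting graph has large diameter. Division algebras over local fields have quotients of Fitting length three, and we know of no earlier example of greater length.

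A finite solvable group is \emph{primitive} if it has the form $V\rtimes G$, where $V\neq 0$ is a finite vector space over a prime field and $G\leq \GL(V)$ is irreducible. Modulo its Frattini subgroup, every finite solvable group is a subdirect product of its primitive quotients. Our main result, Theorem \ref{main}, solves the problem for primitive groups. The groups $G$ that occur are those built from abelian groups, and from an explicit family of one dimensional semilinear groups, by a wreath-like operation (Definition \ref{base}). We do not determine which imprimitive groups occur.

The classification has three consequences. First, a Frobenius group with noncyclic complement, such as $\F_3^2\rtimes Q_8$, is never a quotient (Corollary \ref{frobenius}). Second, every finite solvable group is a subgroup of a finite quotient (Corollary \ref{embed}). So no property that passes to subgroups can strengthen solvability in \cite{RSS}. Third, for $n>1$ the largest Fitting length of a finite quotient in degree $n$ is $\nu(n)+2$ (Theorem \ref{fitting}). Here $\nu(n)$ is the greatest length of a sequence of primes whose product divides $n$ and in which adjacent terms are distinct. For instance, the largest length is $3$ in prime power degree and $2r+2$ in degree $6^r$.

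The paper is organized in three sections. In section \ref{sec1} we attach a valuation to every finite quotient of $D^*$ that is directly indecomposable and has trivial center (Theorem \ref{valuation}). In section \ref{sec2} we define our class of linear groups, and we show that every primitive quotient belongs to it by passing to associated graded division algebras (Theorem \ref{necessary}). In section \ref{sec3} we realize all groups in the class by means of generic crossed products and deduce the results above.

For a valuation $w$ on $D$ we write $O_w$, $M_w$ and $U_w$ for the valuation ring, its maximal ideal and its group of units. We refer to \cite{TW} for valued and graded division algebras and to \cite{DH} for finite solvable groups. In a primitive group $V\rtimes G$, the subgroup $V$ is the only minimal normal subgroup, is its own centralizer, and is the Fitting subgroup.

\section{Centerless quotients}\label{sec1}
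In this section $D$ has center $F$ and degree $n$, and $c:D^*\to H$ is a surjection with kernel $N$ onto a finite group $H\neq1$ with trivial center. Then $F^*\subseteq N$. Also $D$ is not commutative, so $F$ is infinite.

\subsection{The topology of a centerless quotient}
For $a\in D^*$ and $e\in D$ write
\[ e\ll a \quad\text{if}\quad a+e\in aN. \]
Since $N$ is normal, $e\ll a$ is equivalent to $xey\ll xay$ for any $x,y\in D^*$. For a nonempty finite set $S\subset D^*$ put
\[ W(S)=\{e\in D \mid e\ll s \text{ for all } s\in S\}. \]
The first lemma is due to Bergelson and Shapiro \cite{BS} and to Turnwald \cite{Tu}. The second is a form of Segev's observation \cite{S1}, (2.1). Both have short proofs.

\begin{lemma}\label{ramsey}
Each $W(S)$ contains a nonzero element.
\end{lemma}
\begin{proof}
For large $m$ choose $f_1,\ldots,f_m\in F$ with no nonempty subsum equal to zero. Color a word $(a_1,\ldots,a_m)$ in the alphabet $\{0\}\cup S^{-1}$ by $c(\sum f_ia_i)$, using one extra color when the sum is zero. The Hales--Jewett theorem gives $z\in D$ and $f\in F^*$ such that $z$ and all $z+fs^{-1}$, $s\in S$, have the same color. These elements are distinct, so none of them is zero. Thus $1+z^{-1}fs^{-1}\in N$ for all $s\in S$, that is, $z^{-1}f\in W(S)$.
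\end{proof}

\begin{lemma}\label{triangle}
Let $\delta\ll a$ and let $e\in D-\{\delta,-a\}$. Then $c(a)^{-1}c(a+e)$ commutes with $c(a)^{-1}c(e-\delta)$.
\end{lemma}
\begin{proof}
These are the images of $x=(a+\delta)^{-1}(a+e)$ and of $x-1$.
\end{proof}

Call a finite set $\Delta\subset D^*$ \emph{full} if $\Delta=-\Delta$ and $c(\Delta)=H$.

\begin{lemma}\label{transitive}
Let $\Delta$ be full and suppose $\delta\ll a$ for all $\delta\in\Delta$. Then $e\ll a$ for all $e\in W(\Delta)$.
\end{lemma}
\begin{proof}
For $\delta\in\Delta$ we have $e\ll-\delta$, so $e\neq\delta$ and $c(e-\delta)=c(\delta)$. If $e=-a$, then $c(\delta)=c(a+\delta)=c(a)$ for all $\delta$, which is impossible as $H\neq1$. By Lemma \ref{triangle}, $c(a)^{-1}c(a+e)$ commutes with every $c(a)^{-1}c(\delta)$. It is therefore central in $H$, hence trivial.
\end{proof}

Given a ring topology on $D$, we call $X\subseteq D$ \emph{bounded} if for each neighborhood $W$ of $0$ one has $fX\subseteq W$ for all $f\in F$ close enough to $0$. Finite sets are bounded, and so are finite unions and central multiples of bounded sets.

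\begin{lemma}\label{topology}
The sets $W(S)$ form a basis of neighborhoods of $0$ for a Hausdorff ring topology on $D$. The induced topology on $F$ is not discrete, and $D\cong F^{n^2}$ has the product topology. If $\Delta$ is full, then $W(\Delta)$ is bounded.
\end{lemma}
\begin{proof}
We have $W(S)\cap W(S')=W(S\cup S')$ and $xW(S)y=W(xSy)$ for $x,y\in D^*$. Also $e\notin W(\{-e\})$ for $e\neq0$. Fix a full set $\Delta$ and $s\in D^*$.

By Lemma \ref{ramsey} there is $\varepsilon\neq0$ with $\varepsilon\delta\ll s$ for all $\delta\in\Delta$. Let $S'=\{s\}\cup(s+\varepsilon\Delta)$ and $e'\in W(S')$. Then $s+e'$ and all $s+e'+\varepsilon\delta$ lie in $sN$, so $\varepsilon\delta\ll s+e'$. Lemma \ref{transitive}, applied to the full set $\varepsilon\Delta$, gives
\[ W(S')+W(\varepsilon\Delta)\subseteq W(\{s\}). \]
Next let $0\neq b\in W(s\Delta^{-1})$. Then $\delta\ll b^{-1}s$ for all $\delta\in\Delta$, so $e\ll b^{-1}s$ for all $e\in W(\Delta)$. Hence
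\[ W(s\Delta^{-1})\,W(\Delta)\subseteq W(\{s\}). \]
These facts show that we have a Hausdorff ring topology and that $W(\Delta)$ is bounded.

Every $F$-linear map $D\to D$ is a sum of maps $x\mapsto axb$ and so is continuous. This applies to the coordinate functions $D\to F\subset D$ of a basis, so $D$ has the product topology. By Lemma \ref{ramsey} $D$ is not discrete, and so neither is $F$.
\end{proof}

\subsection{Valuations from indecomposable quotients}
We now assume in addition that $H$ is not a direct product of two nontrivial groups. The next lemma is the only place where this is used directly.

\begin{lemma}\label{dichotomy}
There is a bounded set $X\subset D$ that contains $b$ or $b^{-1}$ for each $b\in D^*$.
\end{lemma}
\begin{proof}
Let $\Delta$ be full and let $r$ be the number of subgroups of $H$. Choose $\beta\in F^*$ so close to $0$ that $\beta^m\delta'\ll\delta$ for all $\delta,\delta'\in\Delta$ and $1\leq m\leq r$. As $\Delta^{-1}$ is also full, the set
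\[ X=\bigcup_{j=0}^r\Big(\beta^{-j}\Delta\ \cup\ \beta^{-j}W(\Delta)\ \cup\ \beta^{j}W(\Delta^{-1})\Big) \]
is bounded. Let $b\in D^*$ and put $b_j=\beta^jb$ for $0\leq j\leq r$. We may assume that no $b_j$ lies in $\Delta$. Let $Y_j$ be the subgroup of $H$ generated by the elements $c(b_j)^{-1}c(b_j-\delta)$, $\delta\in\Delta$. There are $i<j$ with $Y_i=Y_j$. Call this group $Y$.

For $\delta\in\Delta$ put $g_\delta=c(\delta)^{-1}c(b_j-\delta)$. If $\delta'\in\Delta\cup\{0\}$, then $\beta^{j-i}\delta'\ll-\delta$. So by Lemma \ref{triangle}, with $a=-\delta$ and $e=b_j$, the element $g_\delta$ commutes with
\[ c(\delta)^{-1}c(b_j-\beta^{j-i}\delta')=c(\delta)^{-1}c(b_i-\delta'). \]
Thus $g_\delta$ centralizes $Y_i=Y$, and
\[ c(\delta)=c(b_j-\delta)g_\delta^{-1}\in c(b_j)\,Y\,C_H(Y). \]
Since $c(\Delta)=H$, this gives $H=Y\,C_H(Y)$. The intersection $Y\cap C_H(Y)$ is then central, so $H=Y\times C_H(Y)$ and one of the factors is trivial.

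If $C_H(Y)=1$, then all $g_\delta$ are trivial. This says $b_j\in W(\Delta)$, so $b\in X$. If $Y=1$, then $\delta\ll b_j$ for all $\delta\in\Delta$. Multiplying by $\delta^{-1}$ on the left and $b_j^{-1}$ on the right gives $b_j^{-1}\in W(\Delta^{-1})$, so $b^{-1}\in X$.
\end{proof}

\begin{definition}\label{adapted}
A valuation $w$ on a division algebra is {\bf adapted} to a normal subgroup $N$ of its multiplicative group if for each $x\in M_w$ there is $k\geq1$ with $1+O_wx^k\subseteq N$.
\end{definition}

Any coarsening $w'$ of an adapted valuation $w$ is adapted, because $O_{w'}x^{k+1}\subseteq O_wx^k$ for $x\in M_{w'}$.

\begin{theorem}\label{valuation}
Let $D^*/N$ be a nontrivial finite group that has trivial center and is directly indecomposable. Let $\mathfrak A$ be a group of ring automorphisms of $D$ that preserves $N$ and induces a finite group on $F$. Then $D$ has a nontrivial valuation $w$, adapted to $N$, whose ring $O_w$ is stable under $\mathfrak A$.
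\end{theorem}
\begin{proof}
Let $X$ be as in Lemma \ref{dichotomy}. Given a neighborhood $W$ of $0$, choose $f\in F^*$ with $fX\subseteq W$. If $x,y\in F$ and $x\notin W$, then $x/f\notin X$, so $f/x\in X$ and $y\in xyf^{-1}X$. Hence $x\in W$ or $y\in W$ whenever $xy$ is close enough to $0$. A nondiscrete Hausdorff ring topology on a field with this property is called a $V$-topology. By the theorem of Kowalsky and D\"urbaum (\cite{EP}, Appendix B), it is defined by an archimedean absolute value or by a nontrivial valuation.

In the archimedean case $D$ is dense in a matrix algebra over $\mathbb R$, $\mathbb C$ or $\mathbb H$, whose unit group has at most two components. An element of $D^*$ in the identity component is a product of elements of $D^*$ that are as close to $1$ as we like. Since $N$ is a neighborhood of $1$, we get $|H|\leq2$, a contradiction.

So the topology of $F$ comes from a valuation $v$, with value group $\Gamma\neq0$. Let $\|x\|$ be the least value of a coordinate of $x\in D$ in a fixed basis. A set is bounded exactly when $\|\cdot\|$ is bounded below on it. In particular the finite sums of elements of a bounded set form a bounded set. Put
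\[ w_0(x)=\tfrac1n\,v(\Nrd(x))\in(\Gamma\otimes\Q)\cup\{\infty\}. \]
As $\Nrd$ is a polynomial, $w_0$ is bounded below on bounded sets. Choose $f\in F^*$ with $w_0>-v(f)$ on $X$. If $x\neq0$ and $w_0(x)\geq0$, then $(fx)^{-1}\notin X$, so $fx\in X$. Thus $\{x\mid w_0(x)\geq0\}$ is bounded. It follows that there is $\gamma>0$ in $\Gamma$ such that
\begin{itemize}
\item[(a)] $w_0(x_1+\cdots+x_m)\geq-\gamma$ whenever all $w_0(x_i)\geq0$, and
\item[(b)] $1+x\in N$ whenever $w_0(x)\geq\gamma$.
\end{itemize}
Let $\Sigma$ be the convex subgroup of all $\alpha\in\Gamma\otimes\Q$ with $k|\alpha|\leq\gamma$ for every $k\geq1$, and let $w$ be $w_0$ modulo $\Sigma$. Clearly $w(xy)=w(x)+w(y)$.

If $w_0(x)\geq0$, then $(1+x)^k$ is a sum of powers of $x$, so (a) gives $kw_0(1+x)\geq-\gamma$ for all $k$. Hence $w(1+x)\geq0$. If $w_0(x)<0$ but $w(x)=0$, the same conclusion follows from $1+x=x(1+x^{-1})$. Therefore $w$ is a valuation on $D$. It is nontrivial because $\gamma\notin\Sigma$. If $w(x)>0$, then $w_0(x^k)>\gamma$ for some $k$, and (b) gives $1+O_wx^{k+1}\subseteq N$. So $w$ is adapted.

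The restriction $w|_F$ is a nontrivial coarsening of $v$, so it defines the topology of $F$. This topology depends only on $N$ and is preserved by $\mathfrak A$. Valuations that define the same topology are dependent (\cite{EP}, Section 2.3). So each of the finitely many $\mathfrak A$-conjugates of $O_w\cap F$ generates, together with $O_w\cap F$, a proper subring of $F$. These subrings form a chain, and the largest of them is stable under $\mathfrak A$. Replace $w$ by the corresponding coarsening. Since a valuation on $D$ is determined by its restriction to $F$, the ring $O_w$ is now stable under $\mathfrak A$.
\end{proof}

\begin{remark}
When $F$ is finitely generated and the commuting graph of $H$ has diameter at least four, Rapinchuk and Segev \cite{RS} prove that $N$ is open for a valuation of height one. Efrat, Rapinchuk and Segev \cite{ERS} treat diameter three under further hypotheses and obtain finitely many valuations. We have no control over the commuting graphs of the groups in section \ref{sec2}, which is why Theorem \ref{valuation} is needed. For fields, the idea of getting a $V$-topology from translates of a multiplicative subgroup goes back to Koenigsmann; see \cite{Du}.
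\end{remark}

\section{Primitive quotients of valued division algebras}\label{sec2}
\subsection{Linear groups with a base}
Let $\GaL_1(q^m)$ be the group of maps $d\mapsto u\tau(d)$ of $\F_{q^m}$, where $u\in\F_{q^m}^*$ and $\tau$ is any automorphism of the field $\F_{q^m}$. The following definition is by induction on $\dim V$.

\begin{definition}\label{base}
Let $V\neq0$ be a finite vector space over a prime field and let $G\leq\GL(V)$ be irreducible. A normal subgroup $B$ of $G$ is a {\bf base} of $G$ if $G/B$ is abelian and one of the following holds.
\begin{itemize}
\item[(A)] $B=1$.
\item[(B)] For some prime power $q$ and some $m\geq2$ one can identify $V$ with $\F_{q^m}$ so that $G\leq\GaL_1(q^m)$ and $B=\Omega\rtimes\gal(\F_{q^m}/\F_q)$. Here $\Omega$ is the kernel of the norm $\F_{q^m}^*\to\F_q^*$.
\item[(C)] $G$ permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_k$ into $k\geq2$ nonzero subspaces, and $B=L_1\times\cdots\times L_k$ with $L_i\leq\GL(V_i)$. Moreover $L_1$ contains a base of the group $G_1$ that the stabilizer of $V_1$ induces on $V_1$.
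\end{itemize}
\end{definition}

In case (C) the summands are permuted transitively and $G_1$ is irreducible, because $G$ is irreducible. Since $G/B$ is abelian, all the $V_i$ have the same stabilizer, which is normal of index $k$.

\subsection{The local case}
For the rest of this section $D$ has center $F$ and degree $n$, and $c:D^*\to H=V\rtimes G$ is a surjection with kernel $N$ onto a primitive group. Bases of type (B) arise as follows.

\begin{lemma}\label{local}
Assume $G$ is not abelian. Let $w$ be a valuation on $D$, adapted to $N$, with $c(1+M_w)\neq1$. Then $G$ has a base of type (B). Its subgroup $\Omega$ is the image of $U_w$, and the base is generated by $\Omega$ and the image of an element $z\in M_w$ with $c(1+O_wz)\neq1$. The group $G/\Omega$ is abelian of exponent dividing $n$.
\end{lemma}
\begin{proof}
We omit the subscript $w$. Since $H$ is finite, $c(1+M)=c(1+Ox)$ for some $x\in M$. We have $[1+Ox^i,1+Ox]\subseteq1+Ox^{i+1}$, and $w$ is adapted. So $c(1+M)$ is a nontrivial nilpotent normal subgroup of $H$, and therefore equals $V$. Let $z$ be the highest power of $x$ with $c(1+Oz)\neq1$. Then $c(1+Oz^2)=1$, so the map
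\[ \lambda:Oz\to V,\qquad \lambda(y)=c(1+y), \]
is additive. It commutes with conjugation by $D^*$ and is not zero, so it is surjective.

Let $\Omega$ be the image of $U$ in $G$. As $H$ has trivial center, $F^*\subseteq N$. So $G/\Omega$ is a quotient of $w(D^*)/w(F^*)$, which is abelian and killed by $n$. In particular $\Omega\neq1$. Being normal in $G$, it fixes no nonzero vector of $V$.

Consider the additive group
\[ R=\{a\in O\mid \lambda(ay)=\lambda(ya)\text{ for all }y\in Oz\}. \]
A unit $a$ lies in $R$ if and only if $c(a)$ centralizes $V$, that is, $c(a)\in V$. Hence $R$ contains $1+M$, and so it contains $M$. It follows that $\overline R=R/M$ is a division subring of the residue algebra $\oD$, with $\oD^*/\overline R^*\cong\Omega$. Pick $a\in\oD-\overline R$. The elements $a+s$, $s\in\overline R$, lie in distinct cosets of $\overline R^*$. Thus $\overline R$ is finite, and $\oD$ is a finite field.

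For $a\in U$, $\mu\in M$ and $y\in Oz$, the inclusion $M\subseteq R$ gives
\[ \lambda(a\mu y)=\lambda(ya\mu)=\lambda(\mu ya). \]
So $\Omega$ fixes $\lambda(Mz)$ pointwise, and $\lambda(Mz)=0$. Therefore $d\mapsto\lambda(dz)$ induces a surjection $\oD\to V$.

Identify $Oz/Mz$ with $\oD$ in this way. Conjugation by an element of $D^*$ becomes a semilinear map of $\oD$. Conjugation by $z$ becomes a field automorphism $\sigma$, and conjugation by $a\in U$ becomes multiplication by $\bar a/\sigma(\bar a)$. As $\Omega\neq1$, the order $m$ of $\sigma$ is at least $2$. Let $\F_q$ be its fixed field, so that $\oD=\F_{q^m}$. By Hilbert's Theorem 90, $U$ acts through the whole norm one group. This group has more than $q^{m/2}$ elements, so it generates $\F_{q^m}$ as a ring and acts irreducibly on it. Hence $\oD\to V$ is bijective, and all the assertions follow.
\end{proof}

\subsection{Passage to the graded algebra}
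We now show that $G$ always has a base. For the sake of the induction we allow $D$ to come with a valuation. In the application it will be the trivial one.

\begin{theorem}\label{necessary}
Let $w$ be a valuation on $D$, possibly trivial, with $c(1+M_w)=1$.
\begin{itemize}
\item[(i)] The image of $U_w$ in $G$ contains a base of $G$.
\item[(ii)] There is a series $1\leq G^0\leq G^1\leq\cdots\leq G^s=G$ of normal subgroups with abelian factors such that the product of the exponents of $G^j/G^{j-1}$, $1\leq j\leq s$, divides $n$.
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on $|V|$. If $G$ is abelian, take $B=1$ and $G^0=G$. So assume that it is not.

The rings of valuations on $D$ are the subrings that are stable under conjugation and contain $x$ or $x^{-1}$ for each $x\in D^*$. (The value group of such a subring $O$ is abelian. Indeed $\Nrd(x)$ is a product of conjugates of $x$ by Wedderburn's factorization theorem, so $x\in O$ if and only if $\Nrd(x)\in O$.) The intersection of a chain of such rings is again one, and its maximal ideal is the union of their maximal ideals. Shrinking $O_w$ shrinks $U_w$. So by Zorn's lemma we may assume that $O_w$ is minimal subject to $c(1+M_w)=1$.

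The group $H_0=c(U_w)$ contains $[H,H]$. Thus $H_0=V\rtimes L$, where $L\neq1$ is normal in $G$ and $G/L$ is abelian. The center of $H_0$ is $C_V(L)=0$. By the Krull--Remak--Schmidt theorem for centerless groups (\cite{Ro}, Section 3.3), there is a decomposition
\[ H_0=H_1\times\cdots\times H_k \]
into nontrivial indecomposable factors, and the set of factors is unique. So $H$ permutes the $H_i$.

\medskip
\noindent\emph{Case $k=1$.} The map $c$ induces a surjection $\oD^*\to H_0$, where $\oD$ is the residue algebra of $w$. Conjugation by $D^*$ gives a group $\mathfrak A$ of automorphisms of $\oD$. It preserves the kernel, and it acts on $Z(\oD)$ through automorphisms of the finite extension $Z(\oD)/\oF$. Theorem \ref{valuation} provides a nontrivial adapted valuation on $\oD$ whose ring is stable under $\mathfrak A$. The preimage of this ring in $O_w$ is the ring of a valuation $w'$ on $D$. Since $1+M_w\subseteq N$, the valuation $w'$ is adapted to $N$. By the minimality of $O_w$ we have $c(1+M_{w'})\neq1$.

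Apply Lemma \ref{local} to $w'$. We have $U_{w'}\subseteq U_w$. The element $z$ of the lemma lies in $O_w$, and it does not lie in $M_w$ because $c(1+O_{w'}z)\neq1$. So $z\in U_w$, which proves (i). For (ii) take $G^0=\Omega$ and $G^1=G$.

\medskip
\noindent\emph{Case $k\geq2$.} Put $V_i=V\cap H_i$. Then $V_i\neq0$, for otherwise $H_i$ would centralize $V$ and so lie in $V$. Since $V=[V,H_0]$ and $[V,H_i]\subseteq V_i$, we have $V=V_1\oplus\cdots\oplus V_k$. The image $L_i$ of $H_i$ in $G$ acts trivially on $V_j$ for $j\neq i$. Hence $L=L_1\times\cdots\times L_k$ with $L_i\leq\GL(V_i)$. Let $S\leq G$ be the stabilizer of $V_1$, and let $G_1$ be its image in $\GL(V_1)$. Then $G/S$ is abelian of order $k$, and projection gives a surjection $V\rtimes S\to V_1\rtimes G_1$.

Let $\mathrm{gr}(D)$ be the graded division algebra of $w$, with grade group $\Gamma_D$. Its nonzero homogeneous elements form the group $D^*/(1+M_w)$, on which $c$ is defined. Those that map into $V\rtimes S$ are the ones whose degree lies in a certain subgroup $\Gamma_1\supseteq\Gamma_F$ of index $k$ in $\Gamma_D$. Let $F_0$ be the fraction field of $\mathrm{gr}(F)$ and put
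\[ D_0=\mathrm{gr}(D)\otimes_{\mathrm{gr}(F)}F_0,\qquad
E=\Big(\bigoplus_{\gamma\in\Gamma_1}\mathrm{gr}(D)_\gamma\Big)\otimes_{\mathrm{gr}(F)}F_0 . \]
These are finite dimensional domains over $F_0$, hence division algebras. The least degree defines a valuation $w_E$ on $E$, and the term of least degree is multiplicative. We obtain a surjection
\[ E^*\to V\rtimes S\to V_1\rtimes G_1 \]
that kills $1+M_{w_E}$ and maps $U_{w_E}$ onto $V_1\rtimes L_1$. By induction $L_1$ contains a base of $G_1$. So $L$ is a base of type (C), which proves (i).

For (ii) we first show that $k\deg E$ divides $n$. The dimension $[D_0:F_0]=[\oD:\oF]\,|\Gamma_D:\Gamma_F|$ divides $n^2$ by the Ostrowski theorem for valued division algebras \cite{Mo}. Hence $\deg D_0$ divides $n$. Let $\theta:\Gamma_D\to\mathrm{Aut}(Z(\oD))$ be induced by conjugation. An element with value in $\ker\theta$ acts on $\oD$ by an inner automorphism, so its image normalizes every $H_i$. Thus $\ker\theta\subseteq\Gamma_1$. By Galois theory, $E$ is the centralizer in $D_0$ of the subfield of $Z(\oD)$ fixed by $\theta(\Gamma_1)$. As $[D_0:E]=k$, the double centralizer theorem gives $\deg D_0=k\deg E$.

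Now let $G_1^0\leq\cdots\leq G_1^s=G_1$ be the series given by induction for $E$. Let $G^j$ consist of the elements of $S$ all of whose $G$-conjugates act on $V_1$ by elements of $G_1^j$. Then $G^0$ embeds in $(G_1^0)^k$, and $G^j/G^{j-1}$ embeds in $(G_1^j/G_1^{j-1})^k$. Also $G^s=S$. Adding the term $G^{s+1}=G$ proves (ii).
\end{proof}

\section{Generic crossed products}\label{sec3}
\subsection{Realizing groups with a base}
The induction in this section has to keep track of a normal subgroup as well as the group. We do this with a Galois subfield.

\begin{definition}\label{realized}
Let $H_0$ be a normal subgroup of a finite group $H$, with $T=H/H_0$ abelian. The pair $(H,H_0)$ is {\bf realized in degree $n$} if there are
\begin{itemize}
\item[(i)] a central simple algebra $A$ of degree $n$ over a field $F$,
\item[(ii)] a subfield $K\subseteq A$, Galois over $F$ with group $T$, whose centralizer $C$ is a division algebra, and
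\item[(iii)] a surjection $\rho:\cN\to H$, where $\cN$ is the normalizer of $K$ in $A^*$, that lifts the natural map $\cN\to T$.
\end{itemize}
\end{definition}

The next lemma is the generic abelian crossed product of Amitsur and Saltman \cite{AS}, with $C$ in place of a maximal subfield. As in \cite{McK}, Section 3, we study its elements through their lowest terms.

\begin{lemma}\label{generic}
If $(H,H_0)$ is realized in degree $n$, then $H$ is a quotient of $D^*$ for a division algebra $D$ of degree $n$. Moreover $(H,H_1)$ is realized in degree $n$ whenever $H_0\leq H_1\leq H$.
\end{lemma}
\begin{proof}
For $\tau\in T$ let $A_\tau=\{a\in A\mid ay=\tau(y)a\text{ for all }y\in K\}$. By the Skolem--Noether theorem $A_\tau=Cz_\tau$ for a unit $z_\tau$, and $A=\bigoplus A_\tau$. The group $\cN$ is the set of nonzero elements of the $A_\tau$. Choose a surjection $\phi:\Z^r\to T$ and put
\[ R=\bigoplus_{\alpha\in\Z^r}A_{\phi(\alpha)}\,t^\alpha\ \subseteq\ A[t_1^{\pm1},\ldots,t_r^{\pm1}]. \]
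Order $\Z^r$ lexicographically. The coefficient of the lowest term is a multiplicative map $R-\{0\}\to\cN$, so $R$ is a domain. It is free of rank $n^2$ over $F[t^\alpha\mid\alpha\in\ker\phi]$. Extending scalars to the fraction field $F'$ of this ring gives a division algebra $D$. Since $D\otimes_{F'}F(t_1,\ldots,t_r)\cong A\otimes_FF(t_1,\ldots,t_r)$, it is central of degree $n$ over $F'$. The lowest coefficient extends to a surjection $D^*\to\cN$. Composing with $\rho$ gives a surjection $c:D^*\to H$.

Let $K_1\subseteq K$ be the fixed field of $H_1/H_0$. Then $K_1F'$ is a subfield of $D$, Galois over $F'$ with group $H/H_1$. Suppose $0\neq x\in R$ induces $\tau$ on $K_1F'$. Comparing lowest terms in $xy=\tau(y)x$, for $y\in K_1$, shows that $c(x)$ maps to $\tau$. The normalizer of $K_1F'$ contains all monomials, so $c$ maps it onto $H$. Thus $D$, $K_1F'$ and $c$ realize $(H,H_1)$.
\end{proof}

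\begin{lemma}\label{leaves}
If $B$ is a base of $G$ of type (A) or (B), then $(V\rtimes G,V\rtimes B)$ is realized. The degree is $|G|$ in case (A) and $m\,|G/B|$ in case (B).
\end{lemma}
\begin{proof}
In case (A) let $G$ permute the variables of $K=\Q(x_h\mid h\in G)$ regularly, and let $A=\bigoplus_{g\in G}Kg$ be the split crossed product. Then $C=K$ and $\cN=K^*\rtimes G$. Fix $0\neq v\in V$ and set
\[ \rho(f,g)=\Big(\sum_{h\in G}\mathrm{ord}_{x_h}(f)\,hv,\ g\Big). \]
This is a homomorphism, and it is onto because $V$ is irreducible.

In case (B) let $\sigma$ generate $\gal(\F_{q^m}/\F_q)$. Let $C=\F_{q^m}((\pi;\sigma))$ be the twisted Laurent series ring, and let $M$ be the maximal ideal of its valuation ring. It has degree $m$ over its center $K=\F_q((\pi^m))$. Let the element $d\mapsto u\tau(d)$ of $G$ act on $C$ by $\tau$ on the coefficients and by $\pi\mapsto u\pi$. This is an action by ring automorphisms. Conjugation by $a\pi^j$, for $a\in\F_{q^m}^*$, is the action of the element $(a/\sigma(a),\sigma^j)$ of $B$. Sending $a\pi^j$ to this element and $1+d\pi$ to $d\in V$ gives a $G$-equivariant isomorphism
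\begin{equation}\label{localquotient}
C^*/K^*(1+M^2)\cong V\rtimes B .
\end{equation}

The kernel of the action of $G$ on $K$ is $B$. So $K$ is Galois with group $T=G/B$ over the local field $F=K^T$. If $C$ has invariant $i/m$, let $A$ be the central simple $F$-algebra of degree $m|T|$ with invariant $i/(m|T|)$. Then $A\otimes_FK$ is Brauer equivalent to $C$, so $K$ embeds in $A$ with centralizer $C$.

By the Skolem--Noether theorem, the automorphisms of $C$ induced by $\cN$ are the products of inner automorphisms and elements of $G$. So $\cN$ induces on the group \eqref{localquotient} the same automorphisms as $V\rtimes G$ does by conjugation. The latter action is faithful because $C_V(B)=0$. This defines the surjection $\rho:\cN\to V\rtimes G$, and it lifts $\cN\to T$.
\end{proof}

For type (C) we need the following setting. Let $T$ be a finite abelian group and $Q$ a subgroup of index $k$. A choice of coset representatives gives the usual embedding $T\to Q\wr S_k$, in which $Q$ goes to the diagonal of $Q^k$.

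\begin{lemma}\label{induce}
Suppose $(P,P_0)$ is realized in degree $n$, with $P/P_0=Q$. Let $H$ be the preimage of $T$ in $P\wr S_k$. Then $(H,P_0^k)$ is realized in degree $kn$.
\end{lemma}
\begin{proof}
Let $A,F,K,C,\cN,\rho$ realize $(P,P_0)$. In $A'=M_k(A)$ consider the diagonal subalgebra $K'=K^k$ and its centralizer $C'=C^k$. Let $\cN'$ be the preimage of $T$ in the group $\cN\wr S_k$ of monomial matrices. Then $\rho$ induces a surjection $\cN'\to H$ compatible with the maps to $T$. Conjugation by $\cN'$ makes $K'$ a $T$-Galois algebra over $F$. Choose $z_\tau\in\cN'$ above each $\tau\in T$ and put $A'_\tau=C'z_\tau$. The only thing missing is that $K'$ is not a field. We replace it by its generic conjugate.

Let $\mathbf G$ and $\mathbf C$ be the algebraic groups of units of $A'$ and $C'$, and let $\mathbf N=\bigcup_\tau\mathbf Cz_\tau$. The variety $X=\mathbf G/\mathbf N$ is smooth and geometrically integral, with a rational base point $x_0$. As $T$ is abelian, $\mathbf N$ normalizes every $A'_\tau$, and its action on $K'$ commutes with that of $T$. So the subspaces $gK'g^{-1}$ and $gA'_\tau g^{-1}$, $g\in\mathbf G$, define subbundles $\mathcal K$ and $\mathcal A_\tau$ of $A'\otimes\mathcal O_X$, and $\mathcal K$ is a $T$-Galois algebra over $X$. Geometrically, $\mathrm{Spec}\,\mathcal K$ is the irreducible variety $\mathbf G/\mathbf C$. Hence the generic fiber $\widetilde K$ of $\mathcal K$ is a field, Galois over $\widetilde F=F(X)$ with group $T$. Its centralizer $\widetilde C$ in $A'\otimes\widetilde F$ is the generic fiber of $\mathcal A_1$. Let $\widetilde\cN$ be its normalizer. It remains to show that $\widetilde C$ is a division algebra and to find a surjection $\widetilde\cN\to\cN'$ over $T$.

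A regular system of parameters at $x_0$ gives a valuation on $\widetilde F$ with value group $\Z^d$ and residue field $F$, whose ring $O$ dominates $\mathcal O_{X,x_0}$. Fix a homomorphic section $s:\Z^d\to\widetilde F^*$. Write $\mathcal K_O$ and $\mathcal A_{\tau,O}$ for the pullbacks of the bundles to $O$. The \'etale $O$-algebra $\mathcal K_O$ is the integral closure of $O$ in $\widetilde K$, and it reduces to $K^k$. So its localizations $O_1,\ldots,O_k$ at the maximal ideals are valuation rings with value group $\Z^d$ and residue field $K$.

The localization of $\mathcal A_{1,O}$ at the $i$-th maximal ideal is a finite free $O_i$-algebra that reduces to the division algebra $C$. Therefore each nonzero $y\in\widetilde C$ is uniquely of the form $s(\gamma_i)y_i$, with $\gamma_i\in\Z^d$ and $y_i$ a unit of this localization. Thus $\widetilde C$ is a division algebra, and
\[ \psi:\widetilde C^*\to (C^*)^k,\qquad \psi(y)=(\bar y_1,\ldots,\bar y_k), \]
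is a homomorphism.

Let $\cN_O\leq\widetilde\cN$ be the group of units of $A'\otimes O$ that lie in one of the $\mathcal A_{\tau,O}$. Reduction $z\mapsto\bar z$ maps $\cN_O$ onto $\cN'$, and $\widetilde\cN=\widetilde C^*\cN_O$. On $\widetilde C^*\cap\cN_O$ the map $\psi$ agrees with reduction. Conjugation by $z\in\cN_O$ permutes the localizations and fixes the image of $s$, so $\psi(zyz^{-1})=\bar z\psi(y)\bar z^{-1}$. Hence $yz\mapsto\psi(y)\bar z$ is the required surjection.
\end{proof}

\subsection{The classification of primitive quotients}
We can now put the two halves together. Only solvable groups need to be considered, by \cite{RSS}.

\begin{theorem}\label{main}
A finite primitive group is a quotient of the multiplicative group of a finite dimensional division algebra if and only if it has the form $V\rtimes G$, where $G\leq\GL(V)$ is irreducible and has a base.
\end{theorem}
\begin{proof}
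The condition is necessary by Theorem \ref{necessary}, applied to the trivial valuation. For the converse, by Lemma \ref{generic} it suffices to show that $(V\rtimes G,V\rtimes B)$ is realized for every base $B$. We use induction on $|V|$. By Lemma \ref{leaves} we may assume that $B$ has type (C).

Put $P=V_1\rtimes G_1$ and $P_0=V_1\rtimes L_1$. The pair $(P,P_0)$ is realized, by induction and Lemma \ref{generic}. Let $S$ be the stabilizer of $V_1$, and choose $g_i\in G$ with $g_iV_1=V_i$. Put $T=G/B$ and $Q=S/B$.

We claim that the surjection $Q\to P/P_0=G_1/L_1$ is injective. Suppose $g\in S$ acts on $V_1$ by an element of $L_1$. As $T$ is abelian, $g_i^{-1}gg_i\in gB$ does so too. Hence $g$ acts on each $V_i$ by an element of $L_i$, and $g\in B$.

The representatives $g_i$ and the projection $V\rtimes S\to P$ define the monomial homomorphism $V\rtimes G\to P\wr S_k$. It maps $V\rtimes B=\prod(V_i\rtimes L_i)$ isomorphically onto $P_0^k$, and it induces the embedding $T\to Q\wr S_k$. So it identifies $V\rtimes G$ with the preimage of $T$, and Lemma \ref{induce} completes the proof.
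\end{proof}

\begin{corollary}\label{frobenius}
If a finite Frobenius group is a quotient of $D^*$, then its complement is cyclic. In particular the solvable group $\F_3^2\rtimes Q_8$ of order $72$ is not a quotient of any $D^*$.
\end{corollary}
\begin{proof}
Let $G$ be the complement. The Frobenius kernel is nilpotent of order prime to $|G|$. So the group has a primitive quotient $V\rtimes G$ in which no element $g\neq1$ of $G$ fixes a nonzero vector. A nontrivial base of type (B) or (C) contains an element $g\neq1$ that does fix one. Hence $G$ has the base $1$. It is then abelian and irreducible, so it is cyclic.
\end{proof}

\begin{corollary}\label{embed}
A finite group embeds in a finite quotient of the multiplicative group of some finite dimensional division algebra if and only if it is solvable.
\end{corollary}
\begin{proof}
One direction is \cite{RSS}. By the Kaloujnine--Krasner embedding, a nontrivial finite solvable group is a subgroup of an iterated wreath product $(\cdots(C_{p_1}\wr C_{p_2})\cdots)\wr C_{p_r}$ of groups of prime order. Start with a faithful irreducible module for $C_{p_1}$, for which $1$ is a base. If $G\neq1$ is irreducible on $V$ and has a base, then $G\wr C_p$ is irreducible on $V^p$ and has the base $G^p$. So the iterated wreath product is a linear group with a base, and Theorem \ref{main} applies.
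\end{proof}

\begin{remark}
Definition \ref{base} is easy to test in small cases. For a prime $\ell\neq3$, the primitive group $\F_\ell^2\rtimes S_3$ occurs only when $\ell=2$. Indeed a base of type (B) has order $2(\ell+1)$, and a base of type (C) has square order. The group $S_3\wr C_3$ occurs, but its subgroup $\F_3^3\rtimes A_4$ of index two does not, since $A_4$ contains neither a reflection nor an element of order $13$.
\end{remark}

\subsection{Fitting length and the degree}
Write $h(H)$ for the Fitting length of a finite solvable group $H$. If $H\neq1$, then $H$ has a primitive quotient with the same Fitting length, because the groups of Fitting length less than $h(H)$ form a saturated formation (\cite{DH}, Chapter IV). Recall that $\nu(n)$ is the largest $r$ for which there are primes $p_1,\ldots,p_r$ with $p_i\neq p_{i+1}$ and $p_1\cdots p_r\mid n$. We need two lemmas on finite groups.

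\begin{lemma}\label{upper}
Suppose a finite group $H$ has a series of normal subgroups with abelian factors of exponents $e_1,\ldots,e_s$. Then $h(H)\leq\nu(e_1\cdots e_s)$.
\end{lemma}
\begin{proof}
Let $h=h(H)\geq1$. We find by induction on $h$ a suitable sequence $p_1,\ldots,p_h$ in which $p_1$ divides the order of the Fitting subgroup of $H$. Let $V\rtimes G$ be a primitive quotient of Fitting length $h$, and let $p_1$ be the characteristic of $V$. The Fitting subgroup of $H$ has nontrivial image in this quotient, so it maps onto $V$. The first nontrivial term in the image of the series is abelian and normal, so it is $V$. If this is the $i$-th term, then $p_1\mid e_i$, and $G$ has a series with abelian factors of exponents dividing $e_{i+1},\ldots,e_s$. Now $h(G)=h-1$, and the Fitting subgroup of the irreducible group $G$ has order prime to $p_1$. If $G\neq1$, apply the induction hypothesis to $G$ to get $p_2,\ldots,p_h$.
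\end{proof}

For a prime $p$, let $H(p)$ be the subgroup generated by the elements of $H$ of $p$-power order.

\begin{lemma}\label{lower}
Let $p\neq p'$ be primes, let $P$ be a finite solvable group, and let $H=P\wr C_p$. Then $h(H(p))\geq h(P(p'))+1$.
\end{lemma}
\begin{proof}
Let $\tau$ generate $C_p$, and let $R$ be the last term of the lower central series of $H(p)$. Then $R\subseteq P^p$ and $h(H(p))=h(R)+1$. Let $a\in P$ have $p'$-power order, and let $A=\langle a\rangle\times\cdots\times\langle a\rangle\leq P^p$. The group $[A,\tau]$ lies in $H(p)$. By coprime action it equals $[[A,\tau],\tau]$, so it lies in $R$. It contains $(a,a^{-1},1,\ldots,1)$. Thus the first projection of $R$ contains $P(p')$, and $h(R)\geq h(P(p'))$.
\end{proof}

\begin{theorem}\label{fitting}
Let $n>1$. If $D$ is a division algebra of degree $n$, then every finite quotient of $D^*$ has Fitting length at most $\nu(n)+2$. This bound is attained for some $D$ of degree $n$.
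\end{theorem}
\begin{proof}
For the bound it suffices to consider a primitive quotient $V\rtimes G$. Take the series of Theorem \ref{necessary}(ii). The groups $V$ and $G^0$ are abelian, and $h(G/G^0)\leq\nu(n)$ by Lemma \ref{upper}.

Now let $r=\nu(n)$ and choose $p_1,\ldots,p_r$ as in the definition of $\nu(n)$. Put
\[ P_1=\F_{2^{p_1}}\rtimes\GaL_1(2^{p_1}),\qquad P_{i+1}=P_i\wr C_{p_{i+1}}. \]
The group $\GaL_1(2^{p_1})$ is its own base of type (B), with $q=2$ and $m=p_1$. So $(P_1,P_1)$ is realized in degree $p_1$ by Lemma \ref{leaves}. If $(P,P)$ is realized in degree $d$, then $(P\wr C_k,P\wr C_k)$ is realized in degree $kd$, by Lemma \ref{induce} with $Q=1$ and Lemma \ref{generic}. Hence, for $k=n/(p_1\cdots p_r)$, the group $P_r\wr C_k$ is a quotient of $D^*$ for some $D$ of degree $n$.

Finally, $\GaL_1(2^{p_1})$ is a Frobenius group with complement $C_{p_1}$. So it is not nilpotent and is generated by its elements of order $p_1$. It follows that $P_1(p_1)=P_1$ and $h(P_1)=3$. By Lemma \ref{lower} we get $h(P_i(p_i))\geq i+2$ for all $i$. Therefore $h(P_r\wr C_k)\geq r+2$.
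\end{proof}

\begin{thebibliography}{McK}
\bibitem[A]{A} S.~A. Amitsur, Finite subgroups of division rings, \emph{Trans. Amer. Math. Soc.} 80 (1955), 361--386.
\bibitem[AS]{AS} S.~A. Amitsur and D.~Saltman, Generic abelian crossed products and $p$-algebras, \emph{J. Algebra} 51 (1978), 76--87.
\bibitem[BS]{BS} V.~Bergelson and D.~B. Shapiro, Multiplicative subgroups of finite index in a ring, \emph{Proc. Amer. Math. Soc.} 116 (1992), 885--896.
\bibitem[DH]{DH} K.~Doerk and T.~Hawkes, \emph{Finite Soluble Groups}, de Gruyter, 1992.
\bibitem[Du]{Du} K.~Dupont, Definable valuations induced by definable subgroups, arXiv:1603.09196.
\bibitem[EP]{EP} A.~J. Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.
\bibitem[ERS]{ERS} I.~Efrat, A.~S. Rapinchuk and Y.~Segev, On graphs and valuations, arXiv:1401.8213.
\bibitem[McK]{McK} K.~McKinnie, Prime to $p$ extensions of the generic abelian crossed product, \emph{J. Algebra} 317 (2007).
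\bibitem[Mo]{Mo} P.~Morandi, The Henselization of a valued division algebra, \emph{J. Algebra} 122 (1989), 232--243.
\bibitem[Ro]{Ro} D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, 1996.
\bibitem[RS]{RS} A.~S. Rapinchuk and Y.~Segev, Valuation-like maps and the congruence subgroup property, \emph{Invent. Math.} 144 (2001), 571--607.
\bibitem[RSS]{RSS} A.~S. Rapinchuk, Y.~Segev and G.~M. Seitz, Finite quotients of the multiplicative group of a finite dimensional division algebra are solvable, \emph{J. Amer. Math. Soc.} 15 (2002), 929--978.
\bibitem[S1]{S1} Y.~Segev, On finite homomorphic images of the multiplicative group of a division algebra, \emph{Ann. of Math.} 149 (1999), 219--251.
\bibitem[S2]{S2} Y.~Segev, Some applications of Wedderburn's factorisation theorem, \emph{Bull. Austral. Math. Soc.} 59 (1999), 105--110.
\bibitem[SS]{SS} Y.~Segev and G.~M. Seitz, Anisotropic groups of type $A_n$ and the commuting graph of finite simple groups, \emph{Pacific J. Math.} 202 (2002), 125--225.
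\bibitem[Tu]{Tu} G.~Turnwald, Multiplicative subgroups of finite index in a division ring, \emph{Proc. Amer. Math. Soc.} 120 (1994), 377--381.
\bibitem[TW]{TW} J.-P. Tignol and A.~R. Wadsworth, \emph{Value Functions on Simple Algebras, and Associated Graded Rings}, Springer, 2015.
\end{thebibliography}
\end{document}
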